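\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{\textup{dc}}
\numberwithin{equation}{section}

\title{A short proof of Neumann's theorem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group, sampled by a lazy symmetric random walk, by a sequence of almost-invariant measures, or by any other sequence of measures that measures index uniformly. Tointon proved that if two independent samples commute with limiting probability at least $\alpha>0$, then $G$ has a normal subgroup of index at most $\lceil\alpha^{-1}\rceil$ whose commutator subgroup has order at most $(2\alpha^{-1})^{O(\alpha^{-2}\log\alpha^{-1})}$. This extends a theorem of P. M. Neumann on finite groups. We give a short proof from first principles, with no loss in the bounds. It uses neither amenability, nor Schur's theorem, nor any theorem on groups with bounded conjugacy classes. The same proof covers finite groups and invariant means.
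\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Write $\dc(G)$ for the proportion of ordered pairs of elements of a finite group $G$ that commute. Gustafson \cite{gustafson} showed that $\dc(G)$ can exceed $\frac58$ only if $G$ is abelian. P. M. Neumann \cite{neumann} showed that if $\dc(G)\ge\alpha>0$, then $G$ has a normal subgroup $\Gamma$ for which both $[G:\Gamma]$ and $|[\Gamma,\Gamma]|$ are bounded in terms of $\alpha$.

To make sense of such statements in an infinite group one needs a way of sampling it. For a discrete probability measure $\mu$ on $G$, two independent samples commute with probability
\begin{equation}\label{eq:dc}
\dc_\mu(G)=\int\mu(C_G(x))\,\mathrm{d}\mu(x).
\end{equation}
Following Antol\'in, Martino and Ventura \cite{amv}, we associate to a sequence $M=(\mu_n)_{n=1}^\infty$ of such measures the \emph{degree of commutativity} $\dc_M(G)=\limsup_{n\to\infty}\dc_{\mu_n}(G)$. Tointon \cite{tointon} extended the theorems of Gustafson and Neumann under the following hypothesis on $M$. Here and below, $1/\infty=0$.

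\begin{definition}[uniform measurement of index]
The sequence $M$ \emph{measures index uniformly} if
\[
\sup_{x\in G,\ K\le G}\left|\mu_n(xK)-\frac1{[G:K]}\right|\to0\qquad\text{as }n\to\infty.
\]
\end{definition}

\begin{theorem}[Tointon {\cite[Theorem 1.9]{tointon}}]\label{thm:tointon}
Suppose that $M$ measures index uniformly on a countable group $G$.
\begin{enumerate}
\item The inequality $\dc_M(G)>\frac58$ forces $G$ to be abelian.
\item The inequality $\dc_M(G)\ge\frac12+\eps$, with $\eps>0$, forces $[G:Z(G)]\le\eps^{-1}$.
\item For finitely generated $G$, the inequality $\dc_M(G)\ge\alpha>0$ forces the existence of normal subgroups $H\subset\Gamma$ of $G$ with $\Gamma/H$ abelian,
\[
[G:\Gamma]\le\lceil\alpha^{-1}\rceil\qquad\text{and}\qquad|H|\le(2\alpha^{-1})^{O(\alpha^{-2}\log\alpha^{-1})}.
\]
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short, self-contained proof of Theorem \ref{thm:tointon}. Its two principal applications come from the next result, of which we also include a short proof.

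\begin{theorem}[Tointon {\cite[Theorems 1.11 and 1.12]{tointon}}]\label{thm:examples}
On a finitely generated group $G$, each of the following sequences measures index uniformly:
\begin{enumerate}
\item the convolution powers $\mu^{\ast n}$ of a symmetric probability measure $\mu$ whose support is a finite generating set containing the identity $e$;
\item any sequence $(\mu_n)$ of probability measures that is \emph{almost invariant}, meaning that $\|g\cdot\mu_n-\mu_n\|_1\to0$ for each $g\in G$, where $g\cdot\mu_n(A)=\mu_n(g^{-1}A)$.
\end{enumerate}
\end{theorem}

\bigskip
\noindent\textsc{An explicit statement for measures and means.} Formula \eqref{eq:dc} also makes sense when $\mu$ is a finitely additive mean on $G$. Say that a mean $\mu$ \emph{measures index} if $\mu(K)=1/[G:K]$ for every subgroup $K$. Left-invariant means have this property, as do the coset correct means of Martino and Valiunas \cite{mv}. Our argument treats sequences and means together, and gives the following form of Theorem \ref{thm:tointon} and of its variant for invariant means \cite[Theorem 1.14]{tointon}.

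\begin{theorem}\label{thm:main}
Let $G$ be a group. Let $\dc(G)$ stand either for $\dc_M(G)$, where $M$ measures index uniformly, or for $\dc_\mu(G)$, where $\mu$ is a mean that measures index.
\begin{enumerate}
\item Unless $G$ is abelian, $\dc(G)\le\frac58$.
\item If $\dc(G)\ge\frac12+\eps$ with $\eps>0$, then $[G:Z(G)]\le(2\eps)^{-1}$.
\item Suppose that $\dc(G)\ge\alpha>0$. Put $r=\lfloor4/\alpha\rfloor$, and let $\Gamma$ be the subgroup generated by the elements with at most $r$ conjugates in $G$. Then
\[
[G:\Gamma]\le\alpha^{-1}\qquad\text{and}\qquad|[\Gamma,\Gamma]|\le(r!)^{2r(1+\log_{4/3}\alpha^{-1})}.
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
We never use finite generation in proving Theorem \ref{thm:main}, but for sequences this is no gain in generality. For large $n$ every proper subgroup has $\mu_n$-measure at most $\frac23$, so any finite set of measure greater than $\frac23$ generates $G$.
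\end{remark*}

\bigskip
\noindent\textsc{Comparison with earlier proofs.} Neumann's argument has three steps. First, the set $X$ of elements with few conjugates is large. Second, a packing of translates of $X$ shows that every element of $\Gamma=\langle X\rangle$ is a product of $O(\alpha^{-1})$ elements of $X$, which gives a bound $k$ on all the class sizes of $\Gamma$. Third, a theorem on groups with bounded conjugacy classes bounds $|[\Gamma,\Gamma]|$ in terms of $k$.

The last two steps account for most of the work behind Theorem \ref{thm:tointon}. The second needs translation invariance, which $M$ may lack. Tointon therefore shows first that $G$ is virtually abelian, then chooses an invariant mean, and then proves that passing from $M$ to this mean preserves the degree of commutativity. In the third step $k$ is already exponential in $\alpha^{-1}$, and the stated bound comes from the estimate $|[\Gamma,\Gamma]|\le k^{O(\log k)}$. Tointon quotes this from Guralnick and Mar\'oti \cite{gm}, who use the classification of finite simple groups. The earlier theorem of Neumann and Vaughan-Lee \cite{nvl} would serve too, but is itself a substantial result.

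For finite groups, Eberhard \cite[Theorem 2.4]{eberhard} has a short proof, without an explicit bound, that keeps the first two steps and finishes with a count of commutators and Schur's theorem. For infinite groups, Martino, Tointon, Valiunas and Ventura \cite{mtvv} treat higher commutators, with bounds that depend on the number of generators. Martino and Valiunas \cite{mv} show that a group has positive degree of commutativity for a coset correct mean exactly when it is finite-by-abelian-by-finite.

We keep Neumann's subgroup $\Gamma$ but drop both the second and the third steps. Instead, we repeatedly pick two non-commuting elements of $X$ and pass to the quotient of $\Gamma$ in which both become central. The key observation is that if this can be done $t$ times then
\[
\dc(G)\le\frac\alpha4+\left(\frac34\right)^t.
\]
So an abelian quotient is reached after logarithmically many rounds, and a count of words shows that each round factors out a subgroup of bounded order.

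Several ingredients are borrowed. Parts (1) and (2) are proved by Gustafson's argument. Successive non-commuting pairs appear in the construction of a symplectic basis and in B. H. Neumann's paper \cite{bhn}, where one passes to centralisers rather than quotients. The count of words uses the sorting argument behind Dietzmann's lemma \cite[14.5.7]{robinson}. Our proof of Theorem \ref{thm:examples} (2) is essentially Tointon's. For Theorem \ref{thm:examples} (1), a standard spectral estimate replaces the bounds of Morris and Peres \cite{mp} used in \cite{tointon}.

\bigskip
\noindent\textsc{Outline of the paper.} Sections \ref{sec:subgroups}, \ref{sec:pairs} and \ref{sec:words} each contain one ingredient, and are independent of one another. Section \ref{sec:proofs} assembles these into proofs of Theorems \ref{thm:main} and \ref{thm:tointon}. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}.

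Throughout, $x^G$ is the conjugacy class of $x$ in $G$, so that $|x^G|=[G:C_G(x)]$, and $1_K$ is the indicator function of $K$. We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. For an element $a$ of a group $\Gamma$ we put $[a,\Gamma]=\langle[a,g]:g\in\Gamma\rangle$. This subgroup is normal in $\Gamma$, since $[a,g]^h=[a,h]^{-1}[a,gh]$, and $a$ is central modulo it.

\section{Upper bounds on the degree of commutativity from subgroups}\label{sec:subgroups}
The measures enter the proof of Theorem \ref{thm:main} only through the following lemma.

\begin{lemma}\label{lem:integrate}
Let $\dc(G)$ be as in Theorem \ref{thm:main}. Let $K_1,\ldots,K_m$ be subgroups of $G$, and let $c_1,\ldots,c_m\ge0$. If
\[
\frac1{|x^G|}\le\sum_{j=1}^mc_j1_{K_j}(x)\quad\text{for all }x\in G,\qquad\text{then}\qquad\dc(G)\le\sum_{j=1}^m\frac{c_j}{[G:K_j]}.
\]
\end{lemma}
\begin{proof}
For a sequence we have $\mu_n(C_G(x))=1/|x^G|+o(1)$ uniformly in $x$. Hence \eqref{eq:dc} gives $\dc_{\mu_n}(G)\le\sum_jc_j\mu_n(K_j)+o(1)$, and we let $n\to\infty$. For a mean the computation is the same, without error terms.
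\end{proof}

\section{Reaching an abelian quotient in few steps}\label{sec:pairs}
We now come to the main step. Its proof rests on the fact that passing to a proper subgroup at least doubles the index.

\begin{prop}\label{prop:pairs}
Let $\Gamma$ be a group generated by a set $X$, and let $t\ge1$ be an integer. At least one of the following is true.
\begin{enumerate}
\item[(A)] There is a set $A\subset X$ with $|A|\le2(t-1)$ and $[\Gamma,\Gamma]=\prod_{a\in A}[a,\Gamma]$.
\item[(B)] There are subgroups $K_I$ of $\Gamma$, one for each $I\subset\{1,\ldots,t\}$, such that $[\Gamma:K_I]\ge2^{|I|}$ and
\[
\frac1{|x^\Gamma|}\le2^{-t}\sum_I1_{K_I}(x)\qquad\text{for all }x\in\Gamma.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Start with $N_0=\{e\}$, and define normal subgroups $N_i\subset[\Gamma,\Gamma]$ of $\Gamma$ for $i=1,\ldots,t$ in turn. If $\Gamma/N_{i-1}$ is not abelian, choose $a_i,b_i\in X$ that do not commute modulo $N_{i-1}$, and put
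\[
N_i=N_{i-1}[a_i,\Gamma][b_i,\Gamma],
\]
so that $a_i$ and $b_i$ are central modulo $N_i$. If $\Gamma/N_{i-1}$ is abelian then (A) holds with $A=\{a_j,b_j:j<i\}$. We may thus suppose that all $t$ rounds are completed.

Let $C_i(x)$ be the subgroup of elements of $\Gamma$ that commute with $x$ modulo $N_i$. Put
\[
K_i=C_{i-1}(a_i),\qquad K_I=\bigcap_{i\in I}K_i,\qquad K_\varnothing=\Gamma.
\]
The element $b_i$ lies outside $K_i$. It lies in $K_j$ for every $j>i$, being central modulo $N_{j-1}$. So if $i$ is the least element of $I$ then $K_I$ is a proper subgroup of $K_{I\setminus\{i\}}$. By induction on $|I|$, we obtain $[\Gamma:K_I]\ge2^{|I|}$.

Now fix $x\in\Gamma$, let $J=\{i:x\in K_i\}$, and consider the chain
\[
C_\Gamma(x)=C_0(x)\subset C_1(x)\subset\cdots\subset C_t(x).
\]
We always have $a_i\in C_i(x)$. If $i\notin J$ then $x$ and $a_i$ do not commute modulo $N_{i-1}$, so $a_i\notin C_{i-1}(x)$. At least $t-|J|$ of the inclusions are therefore strict, and $|x^\Gamma|\ge2^{t-|J|}$. Since $x\in K_I$ exactly when $I\subset J$, we have $\sum_I1_{K_I}(x)=2^{|J|}$, and (B) follows.
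\end{proof}

\section{Commutators with a single generator}\label{sec:words}
Next we bound the factors that appear in alternative (A). Qualitative statements of this kind are known consequences of Schur's theorem (see \cite{shumyatsky}, for example), but it is quicker to count directly.

\begin{lemma}\label{lem:words}
Let $\Gamma$ be generated by a set $X$, each element of which has at most $r$ conjugates in $\Gamma$. Then $|[a,\Gamma]|\le(r!)^r$ for every $a\in X$.
\end{lemma}
\begin{proof}
For each $x\in X$, conjugation by $a$ permutes the at most $r$ conjugates of $x$, so $z=a^{r!}$ commutes with $x$. Thus $z$ is central in $\Gamma$. If $c_1,\ldots,c_s$ are the conjugates of $a$, where $s\le r$, it follows that $c_j^{r!}=z$ for every $j$.

Each $[a,h]$ has the form $c_i^{-1}c_j$, so any $g\in[a,\Gamma]$ is represented by a word in the $c_j^{\pm1}$ whose exponents sum to zero. Among all such words for $g$ of the least possible length, choose one whose sequence of subscripts is lexicographically least. Its subscripts are non-decreasing. Indeed, an adjacent pair $c_j^\sigma c_i^\tau$ with $i<j$ and $\sigma,\tau\in\{\pm1\}$ could be replaced by $c_i^\tau c_k^\sigma$, where $c_k=c_i^{-\tau}c_jc_i^\tau$, giving an earlier word with the same length and exponent sum. Hence
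\[
g=c_1^{n_1}\cdots c_s^{n_s}\qquad\text{with}\qquad n_1+\cdots+n_s=0.
\]
Reducing the exponents modulo $r!$ and collecting the central powers of $z$, we get
\[
g=z^qc_1^{m_1}\cdots c_s^{m_s}\qquad\text{with}\qquad0\le m_j<r!\quad\text{and}\quad q\cdot r!+m_1+\cdots+m_s=0.
\]
The last equation determines $q$ from the $m_j$, so there are at most $(r!)^s$ possibilities for $g$.
\end{proof}

\section{The structure of groups with many commuting pairs}\label{sec:proofs}
It remains to apply Lemma \ref{lem:integrate} three times. We abbreviate $Z(G)$ to $Z$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
A non-central element has at least two conjugates, so $1/|x^G|\le\frac121_G(x)+\frac121_Z(x)$. Lemma \ref{lem:integrate} gives
\[
\dc(G)\le\frac12+\frac1{2[G:Z]},
\]
which proves (2). If $G$ is not abelian then $G/Z$ is not cyclic, so $[G:Z]\ge4$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
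Let $X=\{x\in G:|x^G|\le r\}$, so that $\Gamma=\langle X\rangle$ and
\begin{equation}\label{eq:outside}
\frac1{|x^G|}<\frac\alpha4\qquad\text{for all }x\in G\setminus\Gamma.
\end{equation}

To bound the index we may assume that $\Gamma\ne G$. Then some element has more than $4/\alpha$ conjugates, and so $[G:Z]>4/\alpha$. Considering in turn the elements of $Z$, of $\Gamma\setminus Z$ and of $G\setminus\Gamma$, we see that
\[
\frac1{|x^G|}\le1_Z(x)+\frac121_\Gamma(x)+\frac\alpha41_G(x).
\]
Lemma \ref{lem:integrate} gives $\alpha\le\frac\alpha4+\frac1{2[G:\Gamma]}+\frac\alpha4$, which is to say $[G:\Gamma]\le\alpha^{-1}$.

To bound the commutator subgroup, apply Proposition \ref{prop:pairs} with $t=2+\lfloor\log_{4/3}\alpha^{-1}\rfloor$, for which $(3/4)^t<3\alpha/4$. Suppose that (B) holds. Using $|x^G|\ge|x^\Gamma|$ inside $\Gamma$ and \eqref{eq:outside} outside it, we have
\[
\frac1{|x^G|}\le\frac\alpha41_G(x)+2^{-t}\sum_I1_{K_I}(x)\qquad\text{for all }x\in G.
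\]
Since $[G:K_I]\ge2^{|I|}$, Lemma \ref{lem:integrate} yields the contradiction
\[
\alpha\le\frac\alpha4+2^{-t}\sum_I2^{-|I|}=\frac\alpha4+\left(\frac34\right)^t<\alpha.
\]
So (A) holds, and Lemma \ref{lem:words} gives $|[\Gamma,\Gamma]|\le(r!)^{2r(t-1)}\le(r!)^{2r(1+\log_{4/3}\alpha^{-1})}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tointon}]
Parts (1) and (2) are contained in Theorem \ref{thm:main}. For (3), take $\Gamma$ as in that theorem and $H=[\Gamma,\Gamma]$. Both are normal in $G$, because $\Gamma$ is generated by a union of conjugacy classes. If $\alpha>\frac58$ then $H$ is trivial by (1). Otherwise $1+\log_{4/3}\alpha^{-1}=O(\log\alpha^{-1})$, and the bound on $|H|$ follows from $(r!)^{2r}\le r^{2r^2}\le(2\alpha^{-1})^{64\alpha^{-2}}$.
\end{proof}

\begin{remark*}
The proof of Lemma \ref{lem:words} is unchanged if $r!$ is replaced by $\operatorname{lcm}(1,\ldots,r)$, which is $\exp(O(r))$ by Chebyshev's estimate. This removes the logarithm from the exponent in Theorem \ref{thm:tointon} (3), giving $|H|\le(2\alpha^{-1})^{O(\alpha^{-2})}$.
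\end{remark*}

\section{An application to random walks and almost-invariant measures}\label{sec:examples}
Both parts of Theorem \ref{thm:examples} follow from one criterion, which is implicit in \cite[\S4]{tointon}.

\begin{lemma}\label{lem:criterion}
Let $S$ be a symmetric generating set for $G$, and let $(\mu_n)$ be a sequence of probability measures on $G$. Write $\delta_n$ for the supremum of $|\mu_n(s^{-1}xK)-\mu_n(xK)|$ over all $s\in S$, $x\in G$ and $K\le G$. If $\delta_n\to0$ then $(\mu_n)$ measures index uniformly.
\end{lemma}
\begin{proof}
Fix an integer $m\ge1$. The graph on $G/K$ that joins $v$ to $sv$ for each $s\in S$ is connected, so the ball of radius $m$ about $xK$ contains at least $\min\{m,[G:K]\}$ cosets. The measure of each of them, and hence their average measure, is within $m\delta_n$ of $\mu_n(xK)$. If $[G:K]\le m$ this average equals $1/[G:K]$. Otherwise both the average and $1/[G:K]$ lie in $[0,1/m]$. In either case
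\[
\left|\mu_n(xK)-\frac1{[G:K]}\right|\le m\delta_n+\frac1m.
\]
The right-hand side does not depend on $x$ or $K$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For (2), take any finite symmetric generating set $S$ in Lemma \ref{lem:criterion}, and note that $\delta_n\le\max_{s\in S}\|s\cdot\mu_n-\mu_n\|_1\to0$.

For (1), let $S$ be the support of $\mu$ and let $c=\min_{s\in S}\mu(s)$. Given a subgroup $K$, let $G$ act on the real Hilbert space $\ell^2(G/K)$ by $g\cdot f(v)=f(g^{-1}v)$. The operator $Pf=\sum_s\mu(s)\,s\cdot f$ has norm at most $1$, and is self-adjoint because $\mu$ is symmetric. The function $f_n(xK)=\mu^{\ast n}(xK)$ equals $P^nf_0$, where $f_0$ is the unit point mass at $K$. For $s\in S\setminus\{e\}$ we have
\begin{align*}
c^2\|s\cdot f_n-f_n\|_2^2&\le\frac12\sum_{g,h\in S}\mu(g)\mu(h)\|g\cdot f_n-h\cdot f_n\|_2^2\\
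&=\|f_n\|_2^2-\|Pf_n\|_2^2\\
&=\langle P^{2n}(1-P^2)f_0,f_0\rangle\le\max_{0\le u\le1}u^n(1-u)\le\frac1{n+1}.
\end{align*}
Here the first line comes from the terms $(g,h)=(s,e)$ and $(e,s)$, the second from expanding the squares, and the third from the spectral theorem. Thus $\delta_n\le c^{-1}(n+1)^{-1/2}$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\end{document}
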